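# Topological Entropy of Algebraic Cellular Automata: Two Dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological entropy of a cellular automaton cannot be computed in general, but it can be when the local rule is a homomorphism of finite groups. We determine which idempotent equational laws give this kind of tractability.

In dimension one, we prove that the entropy is exactly computable whenever the read-once iterates of the local rule have bounded communication complexity. It is then the logarithm of an algebraic integer, and it is attained on a window of computable width. As a consequence, the entropy of the homomorphic cellular automata over an idempotent variety is computable if and only if the variety has a Taylor term. This is the condition that governs the dichotomy for constraint satisfaction problems.

In higher dimensions the boundary is different. The homomorphic cellular automata over an idempotent variety have entropy $0$ or $+\infty$ in every dimension $D\ge2$ if and only if the variety has a Hobby–McKenzie term, and in that case one can decide which value occurs.

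## 1. Introduction

A cellular automaton (CA) updates all the cells of a lattice simultaneously by one local rule. Its topological entropy measures how fast the number of histories visible through a finite window grows with time. Hurd, Kari and Culik proved that no algorithm approximates this number from the rule, even in dimension one [14] (see also [12]). In dimension $D\ge2$, Shereshevsky conjectured that the entropy is always $0$ or $+\infty$ (see [18]), and Meyerovitch disproved the conjecture [17].

Algebraic structure can remove both difficulties. D'Amico, Manzini and Margara computed the entropy of linear CAs over $\mathbb Z/m\mathbb Z$ [8]. Salo and Törmä initiated the study of CAs that are homomorphisms of arbitrary finite algebras, and showed that over lattices a power of the limit dynamics is a product of shifts [20] (see also [6]). Castronuovo, Dennunzio, Kari and Margara treated all finite groups [7]: the entropy is computable, and for $D\ge2$ it is $0$ or $+\infty$. Their paper discusses the frontier between tractable and intractable alphabets, conjectures that monoids are tractable, and asks which algebraic constraints force the zero–infinity law.

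In this paper we locate both boundaries for all idempotent varieties. Our main result is combinatorial. Unfold $t$ steps of the local rule into a tree, and divide the leaves arbitrarily between two players. We say that the rule has *bounded communication* if a message of bounded length from the first player always allows the second to evaluate the root. We prove that the entropy of a one-dimensional CA with such a rule is exactly computable (Theorem 1).

Homomorphisms of algebras with a Taylor term have bounded communication. This gives the first dichotomy (Theorem 2):

> Over an idempotent variety, one-dimensional entropy is computable if and only if there is a Taylor term.

The same condition characterizes tractability in the constraint satisfaction dichotomy of Bulatov and Zhuk [5, 23]. The positive half does not require the variety to be idempotent. It covers groups, rings, quasigroups, lattices, semilattices, and all algebras with a Mal'tsev or a majority term. Theorem 1 also applies to monoids.

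The second dichotomy (Theorem 3) answers the question of [7] for idempotent varieties:

> Over an idempotent variety, the zero–infinity law holds in every dimension $D\geq2$ if and only if there is a Hobby–McKenzie term.

The proofs in [7] count cosets, which are not available here. We show instead that a rule with bounded communication is a factor of a rule that counts letters up to a threshold and modulo an integer. Under an ergodic measure the thresholds settle into a time-periodic *medium*, in which information either travels at constant speed or evolves linearly. Finitely many media account for the whole entropy, and each has computable sofic traces.

Several ingredients come from earlier work. Communication complexity of iterated local rules was introduced in [10], and was related to traces and entropy in [11]. Those papers cut the initial row into two intervals, whereas we allow all partitions of the unfolded tree. Barto and Mottet proved a related scarcity theorem for homomorphisms [2]. Our Lemma 6 is modelled on the separation of left and right traces in [7], and Theorem 3 uses the group case proved there.

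Sections 2 and 3 contain definitions and standard facts. Section 4 reduces bounded communication to counting. Section 5 treats dimension one, and Section 6 treats dimension $D\ge2$. Section 7 summarizes the classification.

## 2. CAs and algebraic CAs

In this section $D\ge1$ is arbitrary.

**Cellular automata.** Let $A$ be a finite alphabet. Let $N$ be a finite set whose elements $n$ have *displacements* $\langle n\rangle\in\mathbb Z^D$, not necessarily distinct. A local rule $f:A^N\to A$ defines the CA
$$F(x)_i=f\big((x_{i-\langle n\rangle})_{n\in N}\big).$$
The displacement $\langle\pi\rangle$ of a word $\pi$ over $N$ is the sum of the displacements of its letters.

The *read-once iterates* $f^{[t]}:A^{N^t}\to A$ are defined by $f^{[0]}=\mathrm{id}$ and
$$f^{[t+1]}(\xi)=f\big((f^{[t]}(\xi_n))_{n\in N}\big),\qquad \xi_n(\pi)=\xi(\pi n).$$
Thus $f^{[t]}$ is a local rule for $F^t$.

**Definition 1.** A function $g$ on $A^I$ is *$K$-bounded* if, for every $S\subseteq I$, there are at most $K$ distinct *rows* $g(u,\cdot)$, $u\in A^S$. A local rule has *bounded communication* if all its read-once iterates are $K$-bounded for a single $K$.

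**Algebraic CAs.** A *variety* $\mathcal V$ is a class of algebras defined by identities. A *$\mathcal V$-CA* is a CA whose alphabet is a finite algebra in $\mathcal V$ and whose local rule is a homomorphism. Its read-once iterates are then homomorphisms too.

A term $\tau$ is *idempotent* if $\tau(x,\dots,x)=x$, and a variety is idempotent if all its terms are. An idempotent $n$-ary term *separates* a set $J\subseteq\{1,\dots,n\}$ if it satisfies an identity $\tau(u)=\tau(u')$ with $u,u'\in\{x,y\}^n$ and
$$\{u_j:j\in J\}\ne\{u'_j:j\in J\}.$$
A *Taylor term* separates every singleton. A *Hobby–McKenzie term* separates every non-empty set. We use three known facts.

- **(A1)** A finite algebra with a Taylor term has an idempotent term $c$, of some arity $p\ge2$, that is invariant under cyclic rotation of its arguments [1, Theorem 4.2].
- **(A2)** If an idempotent variety has no Taylor term, then every non-empty set carries an algebra of the variety in which each operation symbol is interpreted as a fixed projection [21].
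- **(A3)** A variety has a Hobby–McKenzie term if and only if it satisfies an idempotent Mal'tsev condition that fails in semilattices [13, Lemma 9.5]. Hence, if an idempotent variety has no such term, every semilattice carries an algebra of the variety whose operations are semilattice terms.

By (A3), groups, rings, quasigroups and lattices have Hobby–McKenzie terms. Semilattices have a Taylor term but no Hobby–McKenzie term.

## 3. Topological entropy

The *trace* of an orbit on a window $W$ up to time $T$ is its restriction to $W\times[0,T]$. Let $\mathcal H_w(F)$ be the exponential growth rate in $T$ of the number of traces on a cube of side $w$. The topological entropy is $\mathcal H(F)=\sup_w\mathcal H_w(F)$ [7, Proposition 3].

**Some standard facts.**

- **(a)** We have $\mathcal H(F^k)=k\mathcal H(F)$. Entropy does not increase in factors or subsystems, and is unchanged by restriction to the eventual image [22].
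- **(b)** Topological entropy is the supremum of the entropies of ergodic measures, and ergodic measures lift through factor maps of compact systems [22].
- **(c)** A CA is equicontinuous if and only if $F^a=F^b$ for some $a<b$, and it then has entropy zero [7, Propositions 1 and 2].
- **(d)** One-dimensional sofic shifts are effectively closed under products, intersections and block maps. Their equality is decidable, and their entropy is the logarithm of the spectral radius of a computable non-negative integer matrix [16].
- **(e)** A decreasing sequence of group shifts over a fixed finite group is eventually constant [15].
- **(f)** For $D\ge2$, a CA that is an endomorphism over a finite group is equicontinuous or has infinite entropy [7, Theorem 6]. It is decidable which case holds [3, Theorem 27].

## 4. Bounded communication and counting

In this section $D\geq1$ is arbitrary.

**Proposition 1.** *Let $A$ be a finite algebra with a Taylor term, or a finite monoid. There is $K$ such that every homomorphism $g:A^I\to A$, with $I$ finite, is $K$-bounded.*

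*Proof.* In a monoid with identity $e$ we have $g(u,v)=g(u,e)g(e,v)$, so $K=|A|$ works.

In the Taylor case let $c$ be as in (A1), and suppose that some partition has very many rows. We first extract a triangular submatrix, as in [9]. Choose a column $v_1$ on which the rows do not all agree. Keep the rows taking the most frequent value there, and let $u_1$ be a discarded row. Repeat with the remaining rows. By Ramsey's theorem, if the number of rows exceeds a constant depending on $|A|$ and $p$, we obtain $u_1,\dots,u_{2p}$ and $v_1,\dots,v_{2p}$ with
$$g(u_i,v_j)=\begin{cases}\alpha&i=j,\\ \beta&i<j,\\ \gamma&i>j,\end{cases}\qquad \alpha\ne\gamma.$$
Since $g$ is a homomorphism,
$$c\big(g(u_{i_1},v_{j_1}),\dots,g(u_{i_p},v_{j_p})\big)=g\big(c(u_{i_1},\dots,u_{i_p}),\,c(v_{j_1},\dots,v_{j_p})\big).$$
This value is therefore unchanged by rotating $(i_1,\dots,i_p)$. Taking $i=j=(1,\dots,p)$ gives $\alpha=c(\gamma,\dots,\gamma,\beta)$. Taking $i=(2,4,\dots,2p)$ and $j=(1,3,\dots,2p-1)$ gives $\gamma=c(\gamma,\dots,\gamma,\beta)$, a contradiction. ∎

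Two coordinates are *interchangeable* for $g$ if swapping them leaves $g$ invariant. This is an equivalence relation.

Let $\mathbb M_{\theta,m}$ be the quotient of the semiring $\mathbb N$ that identifies integers which are at least $\theta$ and congruent modulo $m$. An element $c$ is determined by $\bar c=\min(c,\theta)$ and its residue modulo $m$. It is *saturated* if $\bar c=\theta$.

**Lemma 1.** *For all $A$ and $K$ there is $k$ such that every $K$-bounded $g:A^I\to A$ has at most $k$ classes of interchangeable coordinates. The value of $g$ depends only on the numbers of occurrences of each letter in each class, read in $\mathbb M_{K,K!}$.*

*Proof.* Let $S\subseteq I$ have $n$ elements. Fixing the other coordinates gives at most $K$ functions on $A^S$. Together they form a $K$-bounded function $A^S\to A^K$. Such a function is computed by reading the coordinates in order, with at most $K$ states at each step. Hence there are at most $b_n=K^{K|A|n}|A|^{K^2}$ such functions. Permuting coordinates preserves $K$-boundedness, so the group $\Gamma\le\mathrm{Sym}(S)$ preserving $g$ has index at most $b_n$.

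Fix $n$ with $\lceil n/2\rceil!>b_n$. We follow Bochert's argument [4]. Let $\Delta\subseteq S$ be a largest set supporting no non-trivial element of $\Gamma$. The index of $\Gamma$ is at least $|\Delta|!$, so $|\Delta|<n/2$. Thus $S\setminus\Delta$ supports an element of $\Gamma$ moving some point $i$, and so does $\Delta\cup\{i\}$. The two supports meet only in $i$, so the commutator of these elements is a $3$-cycle.

Every $n$-subset of $I$ therefore supports a $3$-cycle preserving $g$. The hypergraph of these $3$-cycles has fewer than $n$ connected components, and $g$ is invariant under the alternating group of each. On a component with more than $|A|$ points every input repeats a letter, so $g$ is invariant under its symmetric group. We may take $k=n|A|$.

Now take $K$ coordinates in one class, and letters $a\neq b$. Two of the $K+1$ words $a^jb^{K-j}$ give the same row. So there is $d\in[1,K]$ such that replacing $d$ copies of $b$ by $a$ preserves $g$, provided both letters occur at least $K$ times in the class. Repeating this, we can transfer multiples of $K!$ between saturated letters, as long as they stay saturated. Such transfers connect any two inputs with the same counts in $\mathbb M_{K,K!}$. ∎

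**Counting presentations.** Consider finite sets $\Lambda$ and $Q$, with maps $q_0:\Lambda\to Q$ and $\delta:Q\times N\to Q$. The *leaves of level $j$* are the pairs $(\lambda,\pi)\in\Lambda\times N^j$. The *state* of a leaf is the result of reading $\pi$ from $q_0(\lambda)$.

A labelling $\xi$ of these leaves by letters has a *count vector* $c(\xi)\in\mathbb M_{\theta,m}^{Q\times A}$. Its entry $(q,a)$ counts the leaves with state $q$ and label $a$. A labelling of level $j+1$ is a family $(\xi_n)_{n\in N}$ of labellings of level $j$, and
$$c(\xi)=\sum_nH_nc(\xi_n),\qquad (H_nc)_{q,a}=\sum_{\delta(q',n)=q}c_{q',a}.$$
We write $H_\pi$ for the composite map along a word $\pi$.

Let $C_j$ be the set of count vectors of level $j$. It is the product, over the states $q$, of the sets of possible *$q$-parts* $(c_{q,a})_a$. It satisfies $C_{j+1}=\sum_nH_nC_j$.

**Proposition 2.** *Suppose that $f$ has bounded communication. After replacing $F$ by a power, and $f$ by the corresponding read-once iterate, one can compute such data and a map $\Phi:\bigcup_jC_j\to A$ with the following properties. At every level, $\xi\mapsto\Phi(c(\xi))$ is a read-once iterate of the original rule, and*
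$$\Phi\Big(\sum_nH_nc_n\Big)=f\big((\Phi c_n)_n\big)\qquad(c_n\in C_j).\tag{1}$$

*Proof.* Number the classes of $f^{[t]}$. By Lemma 1, $f^{[t]}$ is a function $\Phi_t$ of its count vector, defined on the vectors that occur. There are finitely many possibilities for $\Phi_t$, so $\Phi_s=\Phi_t$ for some $s<t$. Exhaustive search finds $s,t,\theta,m$ and the numberings.

Let $\Lambda=N^s$, let $Q$ be the set of classes, and let $q_0$ be the class map. Replace $(N,f)$ by $(N^{t-s},f^{[t-s]})$. If $\lambda,\lambda'$ are interchangeable at depth $s$, then $\lambda n,\lambda'n$ are interchangeable at depth $t$. This defines $\delta$. The equality $\Phi_s=\Phi_t=:\Phi$ gives $C_1=C_0$ and (1). The remaining assertion follows by induction on the level. ∎

The stated properties persist if we increase $\theta$, or refine the automaton $(Q,\delta)$ so that it remembers more. Every letter occurring in a bi-infinite orbit of $F$ belongs to every $\Phi(C_j)$.

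**Lemma 2.** *One can increase $\theta$ and compute $P$ so that the following holds for all sufficiently large $j$, with $\Theta=|A|(\theta+|A|m)$. We have $C_{j+P}=C_j$, and each state $q$ is of one of two kinds, depending only on $j\bmod P$.*

- *Small: fewer than $\theta$ leaves of level $j$ have state $q$.*
- *Large: the leaves of level $j$ with state $q$ have more than $\Theta$ distinct suffixes of length $P$, and their number tends to infinity along the residue class of $j$.*

*Any multiple of $P$ has the same property.*

*Proof.* Fix a state and a residue class of levels modulo $|Q|!$. Whether its number of leaves is bounded is a decidable question about regular languages, and a bound is computable when there is one. Take $\theta$ larger than all these bounds.

In the unbounded case, the leaves at some level $j_1$ have more than $\Theta$ suffixes of length $j_1-|Q|$. Each leaf traverses a closed walk of the automaton within its first $|Q|$ letters. Repeating that walk reproduces the same state and suffix at every later level of the residue class. The same argument, with any integer in place of $\Theta$, shows that the number of leaves tends to infinity.

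Finally, $C_{j+1}$ is a function of $C_j$, so this sequence is eventually periodic. Take $P$ larger than all the $j_1$, and divisible by $|Q|!$ and by this period. ∎

From now on $C_t$, for $t\in\mathbb Z$, denotes $C_j$ for large $j\equiv t\pmod P$.

A vector $g\in(\mathbb Z/m\mathbb Z)^{Q\times A}$ is *balanced* if $\sum_ag_{q,a}=0$ for every $q$. If $c$ is saturated on the support of $g$, then $c+g$ denotes the vector obtained by changing the residues of $c$ by $g$.

**Lemma 3.** *Let $g$ be balanced.*

*(i) If $c\in C_t$ is saturated on the support of $g$, then $c+g\in C_t$.*

*(ii) Let $c_\pi,c'_\pi\in C_t$ satisfy $\Phi c_\pi=\Phi c'_\pi$ for all $\pi\in N^P$. Suppose that every sum $\sum_\pi H_\pi c''_\pi$, with $c''_\pi\in\{c_\pi,c'_\pi\}$, is saturated on the support of $g$. Then*
$$\Phi\Big(\sum_\pi H_\pi c_\pi+g\Big)=\Phi\Big(\sum_\pi H_\pi c'_\pi+g\Big).$$

*Proof.* Only large states meet the support of $g$. Among any $\Theta$ leaves with such a state $q$, some label $b$ occurs at least $\theta+|A|m$ times. For each $a\ne b$, relabel fewer than $m$ of these leaves with $a$, so as to add $g_{q,a}$ to the residue of $a$. The letter $b$ stays saturated, and its residue changes by $g_{q,b}$. This proves (i).

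For (ii), change one term at a time, so assume $c_\pi=c'_\pi$ except for $\pi=\pi_0$. Realize both sums by labellings that agree on all leaves not ending in $\pi_0$. By Lemma 2, every large state has at least $\Theta$ such leaves. Perform the relabelling on these leaves, identically in the two labellings. This adds $g$ to both count vectors. The two labellings still give equal values of $\Phi$ on each subtree $\pi$, so (1) gives the conclusion. ∎

## 5. Topological entropy of one-dimensional CAs

Throughout this section $D=1$.

**Theorem 1.** *There is an algorithm which, given a local rule with bounded communication, computes a non-negative integer matrix with spectral radius $\lambda$, and an integer $w$, such that its CA $F$ satisfies*
$$\mathcal H(F)=\mathcal H_w(F)=\log\lambda.$$

**Theorem 2.** *If a variety $\mathcal V$ has a Taylor term, then Theorem 1 applies to every one-dimensional $\mathcal V$-CA. If $\mathcal V$ is idempotent and has no Taylor term, then no algorithm approximates the entropy of one-dimensional $\mathcal V$-CAs.*

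In both statements the input is only the local rule. The algorithm needs neither $K$ nor the operations of the algebra.

### 5.1. Media

Fix a presentation from Proposition 2, and let $\rho\ge1$ bound all $|\langle n\rangle|$. Regard $Q$ as a graph with edges $q\to\delta(q,n)$ of displacement $\langle n\rangle$. A *component* is a strongly connected component containing an edge. The *speed* of a closed walk is its displacement divided by its length.

Refine the automaton so that it records which components containing a closed walk of non-zero displacement have been visited, including the current one. From now on $Q$ is the refined graph. A state is *static* if its record is empty, and *moving* otherwise. The refined graph has two properties.

- **(R1)** Predecessors of static states are static, and closed walks through static states have displacement zero.
- **(R2)** The moving states are covered by sets $Q_s$, each with a vector $\gamma_s=(d_s,l_s)$, $d_s\ne0$. Every $q\in Q_s$ either lies on a closed walk of displacement $d_s$ and length $l_s$, or has no leaves of level $0$ and has all its predecessors in $Q_s$.

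For (R2), let $Q_s$ consist of the states recording a given component. Take $\gamma_s$ from a closed walk of non-zero displacement through all the states of that component.

Apply Lemma 2 to the refined automaton. We study solutions of
$$\zeta(i,t)=\sum_nH_n\,\zeta(i-\langle n\rangle,t-1),\qquad\zeta(i,t)\in C_t.\tag{2}$$
By (1), $\Phi$ maps them to orbits of $F$.

A *node* is a coordinate $\omega=(q,a,i,t)$ of $\zeta$. Its *predecessors* are the nodes summed in (2), with multiplicity, and *paths* of nodes run forward in time. We write
$$Lu(\omega)=\min\Big(\theta,\sum_{\alpha\text{ predecessor of }\omega}u(\alpha)\Big),$$
so that $\bar\zeta=L\bar\zeta$.

By (R1), walks through static states have bounded displacement. The static part of (2) therefore has only finitely many distinct iterates. Enlarge $P$ so that this part is $P$-periodic in time in every bi-infinite solution. Also make $P$ divisible by every positive integer up to $32\rho|Q|^2$.

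**Definition 2.** A *medium* $\sigma=(z,r,\Psi)$ consists of data that are $P$-periodic in time and satisfy the following conditions.

- **(M1)** The map $z$ solves the recurrence (2) on static nodes. The map $r$, from all nodes to $\{0,\dots,\theta\}$, satisfies $r=Lr$, and equals $\bar z$ on static nodes.
- **(M2)** The set $\Psi$ consists of moving nodes with $r<\theta$, called *free*. Nodes with $r=\theta$ are called *saturated*, and all the others *exact*. No successor of a free node is exact.
- **(M3)** For every path of free nodes there is $v\ne0$ such that all closed walks in all components visited by the path have speed $v$.
- **(M4)** At each site $p=(i,t)$, the following *box* is non-empty:
$$B_p=\{c\in C_t:\ c=z\text{ at static nodes},\ \bar c\ge r,\ \bar c=r\text{ outside }\Psi\}.$$

It suffices to check (M3) on paths with at most $|Q|$ edges, since these connect consecutive components on any path. Thus media, viewed as sequences of columns, form a computable shift of finite type. The *moving part* of a medium is the restriction of $(r,\Psi)$ to moving nodes.

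Let $G_p$ be the group of balanced vectors supported on the saturated moving nodes at $p$. We record four consequences of the definition.

- **(B1)** The right side of (2) maps any choice of elements of the preceding boxes into $B_p$. The same holds for the groups $G_p$. Indeed, successors of saturated nodes are saturated, and predecessors of exact nodes are exact.
- **(B2)** We have $B_p+G_p=B_p$, by Lemma 3(i). Two elements of $B_p$ that agree at free nodes differ by an element of $G_p$, since all vectors of $C_t$ have the same total in each state.
- **(B3)** At free nodes write $\zeta=r+e$, where $e$ is any suitable non-negative integer. In a solution with values in the boxes, $\zeta(\omega)=r(\omega)+\sum e(\alpha)$, summed over the free predecessors $\alpha$ of the free node $\omega$. Thus the free values evolve autonomously, by a rule depending only on the moving part.
- **(B4)** Put $R=2\rho|Q|$. If a free path has speed $v$ in (M3), each subpath of length $t$ has displacement within $R$ of $vt$. This follows by deleting closed walks. In particular, a free path cannot contain both a subpath of displacement greater than $R$ and one of displacement less than $-R$.

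An *orbit in $\sigma$* is a solution for $t\ge0$ whose initial row lies in $\prod_iB_{(i,0)}$. For a finite interval $I$, let $h_\sigma(I)$ be the upper exponential growth rate of the number of traces of $\Phi\zeta$ on $I$, over all orbits $\zeta$ in $\sigma$. Clearly $h_\sigma(I)\le\mathcal H_{|I|}(F)$.

**Lemma 4.** *There is a computable $d_0$ such that $\mathcal H(F)=\sup h_\sigma(I)$, where $I$ ranges over finite intervals and $\sigma$ ranges over media whose moving part is $d_0$-periodic on both spatial tails.*

*Proof.* Let $\mathcal O$ be the compact set of bi-infinite solutions of (2) satisfying
$$\bar\zeta(\omega+\gamma_s)\ge\bar\zeta(\omega)\qquad\text{whenever the state of }\omega\text{ is in }Q_s.\tag{3}$$
By (R2) and induction on time, (3) holds for solutions started from count vectors of level $0$. Start such solutions at times $-kP$ and pass to a limit. This shows that $\Phi$ maps $\mathcal O$ onto the set of bi-infinite orbits of $F$.

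By (b), it suffices to prove that every measure on $\mathcal O$ that is invariant and ergodic for translation by $P$ in time is carried by the boxes of a medium as in the statement. Fix such a measure.

*Step 1: the medium.* The static part of $\zeta$ is $P$-periodic, so it almost surely equals a constant $z$.

Consider the deterministic maps $u$ that are $P$-periodic in time and satisfy $u\le Lu$ and $u\le\bar\zeta$ almost surely. This family is closed under pointwise suprema and under $L$. Its greatest element $r$ therefore satisfies $r=Lr$. By (R1), it equals $\bar z$ on static nodes.

Call a node *excited* if $\bar\zeta>r$ there. Let $\Psi$ be the set of nodes that are excited with positive probability. If $r(\omega)<\theta$, then all predecessors of $\omega$ have $r<\theta$, and $\omega$ is excited if and only if one of them is. This gives (M2). Almost every $\zeta$ lies in the boxes, which gives (M4).

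*Step 2: condition (M3).* Call a node *critical* if, with positive probability, it ends a backward-infinite path of excited nodes that violates (M3). Excited nodes always have excited predecessors. So if a free path violates (M3), its last node is critical.

Let $\omega$ be critical, and consider such an infinite path. It traverses some closed walk $\gamma$ of length at most $|Q|$ infinitely often. It also visits a state on a closed walk $\gamma'$, of length at most $4|Q|$, that has displacement zero or a speed different from that of $\gamma$. Here we use that, in a component with two speeds, every state lies on closed walks of length at most $4|Q|$ with different speeds.

Let $d,d'$ be the displacements of $\gamma,\gamma'$, taking $\gamma'=\gamma$ if $d=0$. Keeping a remote initial part of the path fixed, perform the applicable operation:

- if $d'=0$, insert $\gamma'$;
- if $dd'<0$, insert $|d'|$ copies of $\gamma$ and $|d|$ copies of $\gamma'$;
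- if $dd'>0$, delete $|d'|$ copies of $\gamma$ and insert $|d|$ copies of $\gamma'$.

The position of the endpoint is unchanged, and its time changes by a non-zero divisor of $P$. We repeat the operation. For a fixed sign $\varepsilon$ and every $k\ge1$, this gives a path ending at $\omega+(0,\varepsilon kP)$ with at least $k$ inserted copies of $\gamma'$. Its nodes have $r<\theta$, because its endpoint does. Since its remote part is excited, all its nodes are excited.

Thus, with positive probability, all the translates of $\omega$ by multiples of $P$ in one time direction are excited. By the ergodic theorem, every critical node is almost surely excited.

The new paths already violate (M3) when they reach the inserted copies of $\gamma'$. Hence, by periodicity, $\omega$ ends arbitrarily long paths of critical nodes. Let $W$ be the set of all nodes with this last property. It is non-empty and $P$-periodic, and each of its nodes has a predecessor in $W$. Then $r+\mathbf 1_W$ belongs to the family in Step 1, contradicting maximality. So (M3) holds.

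*Step 3: the tails.* Fix $s$. Define $r'(\omega)=\max(r(\omega),r(\omega-\gamma_s))$ at nodes with state in $Q_s$, and $r'=r$ elsewhere. By (3), $r'\le\bar\zeta$ almost surely.

At states on the closed walks of (R2) we have $r'=r$. At the other states of $Q_s$ all predecessors are in $Q_s$. Hence $r'\le Lr'$, and maximality gives $r'=r$.

So $r$ is monotone along $\gamma_s$ on $Q_s$. By (3), the essential supremum of $\bar\zeta$ is monotone too. Both functions are bounded and $P$-periodic in time, and together they determine $\Psi$. They are therefore periodic on both spatial tails, with period $d_0=P\prod_s|d_s|$. ∎

### 5.2. Reduction to finitely many media

**Lemma 5.** *There is a computable $p_1$ such that Lemma 4 remains true with the supremum taken over media that are periodic on both tails, with periods at most $p_1$.*

*Proof.* Let $\sigma$ be as in Lemma 4, and fix $I$. Far out in each tail, find two occurrences of the same pattern of columns, longer than the memory of the shift of media. Choose them at a distance divisible by $d_0$, which can be done with a computable bound on the distance. Repeating the intervening segments outwards gives a medium $\sigma'$. It has the same moving part as $\sigma$, and agrees with $\sigma$ on $I$.

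Replacing the static coordinates gives a bijection $\zeta\leftrightarrow\zeta'$ between the orbits in the two media, through their initial rows. Corresponding orbits agree at free nodes, by (B3). Their difference $g$ modulo $m$ solves the linear recurrence with a fixed initial row, so it does not depend on the orbit. By (B2), at sites $p$ over $I$,
$$\zeta(p)=\zeta'(p)+g(p),\qquad g(p)\in G_p.$$

Let $I'$ be $I$ enlarged by $\rho P$ on each side. By (B1) and Lemma 3(ii), the trace of $\Phi\zeta'$ on $I'\times[0,T]$ determines that of $\Phi\zeta$ on $I\times[P,T]$. Hence $h_\sigma(I)\le h_{\sigma'}(I')$. ∎

**Lemma 6.** *There is a computable finite list of pairs $(\sigma',I')$, with $\sigma'$ periodic on both tails, such that $\mathcal H(F)=\max h_{\sigma'}(I')$.*

*Proof.* Let $\sigma$ be as in Lemma 5, fix $I$, and put $K=R+\rho(P+1)$. Choose $i<j$ in the periodic tails with $I\subseteq[i+K+1,j-K-1]$.

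Shorten $\sigma$ between $i+K$ and $j-K$ by repeatedly deleting a segment between equal patterns of columns. We obtain a medium $\sigma'$ in which $j$ has moved to $j'$, with $j'-i$ computably bounded. The two media agree on $(-\infty,i+K]$ and, after translation, on $[j-K,\infty)$.

Put $I'=[i-\rho,j'+\rho]$. Up to translation, $(\sigma',I')$ belongs to a computable finite list. We prove that $h_\sigma(I)\le h_{\sigma'}(I')$.

Write initial rows in $\sigma$ as $x^-yx^+$, where $y$ occupies $[i,j]$. Fix one of the finitely many words $y$. Choose a word $y'$ in the boxes of $\sigma'$ on $[i,j']$ that agrees with $y$ on its first and last $K+1$ cells. Then $x^-y'x^+$ is an initial row in $\sigma'$.

*Claim.* For $k=1,2$, let $\zeta_k$ be the orbit of $x_k^-y'x^+$ in $\sigma'$, and $\eta_k$ the orbit of $x_k^-yx^+$ in $\sigma$. If $\Phi\zeta_1=\Phi\zeta_2$ on $I'\times[0,T]$, then $\Phi\eta_1=\Phi\eta_2$ on $I\times[P,T]$.

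To prove the claim, define $\chi_k$ on $[i-\rho,\infty)\times[0,T]$ as follows. It equals $\zeta_k$ on the boundary strip $[i-\rho,i)$, equals $\eta_k$ at time $0$, and satisfies (2) at positions at least $i$. It lies in the boxes of $\sigma$. The maps $\Phi\chi_1$ and $\Phi\chi_2$ have equal initial and boundary data, so they are equal.

Suppose that $\eta_k$ and $\chi_k$ differ at a free node over $I$. Trace the difference backwards. Predecessors of free nodes are free or exact, and there is no difference at exact nodes or at time $0$. So we follow free nodes to the boundary strip, where $\eta_k$ differs from $\zeta_k$.

Continue by tracing this new difference backwards. On $(-\infty,i+K]$ the two orbits have the same medium and the same initial row. So we follow free nodes to a position greater than $i+K-\rho$. Read forwards, the resulting free path moves more than $R$ to the left and then more than $R$ to the right. This contradicts (B4).

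Thus $\eta_k$ and $\chi_k$ agree at free nodes over $I$. Modulo $m$, the difference $\eta_k-\zeta_k$ is independent of $k$, since this holds at time $0$. Therefore $g=\eta_k-\chi_k$ is also independent of $k$: it solves a linear recurrence with initial and boundary data independent of $k$.

By (B2), $\eta_k(p)=\chi_k(p)+g(p)$ with $g(p)\in G_p$ at sites over $I$. Since $\Phi\chi_1=\Phi\chi_2$, Lemma 3(ii) and (B1) prove the claim.

Now suppose that $x_1^-y'x_1^+$ and $x_2^-y'x_2^+$ have the same $\Phi$-trace on $I'$ up to time $T$. Gluing the two $F$-orbits along $I'$ shows that $x_2^-y'x_1^+$ has this trace as well. The claim and its mirror image then show that
$$x_1^-yx_1^+,\qquad x_2^-yx_1^+,\qquad x_2^-yx_2^+$$
have the same $\Phi$-trace on $I\times[P,T]$. Hence the number of traces for $(\sigma,I)$ is at most a constant times the number for $(\sigma',I')$. ∎

### 5.3. Sofic traces

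**Lemma 7.** *Given a medium $\sigma$ that is periodic on both tails, and an interval $I$, one can compute a sofic shift of entropy $Ph_\sigma(I)$.*

*Proof.* A *solution on an interval $J$* is a map on $J\times\mathbb Z$ with values in the boxes, satisfying (2) at every site whose $\rho$-neighbourhood lies in $J$. Solutions that agree on $2\rho$ consecutive columns can be glued there. Reading $P$ rows at a time, the solutions on a finite interval form a shift of finite type.

By (a) and compactness, $Ph_\sigma(I)$ is the entropy of the shift obtained by restricting solutions on $\mathbb Z$ to $I$ and applying $\Phi$. We compute this shift.

Fix a strip of $2\rho$ columns in the left tail, and let $p_0$ be the period of that tail. Let $E_n$ be the set of patterns on the strip that extend to a solution through $np_0$ further columns on the left. These sofic shifts decrease, and $E_{n+1}$ is obtained from $E_n$ by a fixed effective operation. If $E_{n+1}=E_n$, then $E_n$ is the set of patterns that extend to the whole left half-line. By (d), we can detect this equality.

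If it occurs on both sides, we obtain the required shift by imposing two sofic boundary conditions on the solutions on a finite interval. It remains to prove stabilization, for which we may assume that $\sigma$ is periodic on all of $\mathbb Z$. By gluing, the following assertion is enough:

> Every solution $\zeta$ on a sufficiently long interval $J$ agrees, on some $2\rho$ consecutive columns, with a solution on the left half-line ending at those columns.

*Step 1: extending the free values.* Call a free node a *core node* if its state lies in a component. It then has a speed $v\ne0$. Choose $P_1$ such that $u_v=(vP_1,P_1)$ is a period of $\sigma$ for each such speed.

For a core node $\omega$ of speed $v$ and a node $\alpha$ at the same time, let $a_n(\omega,\alpha)\in\mathbb M_{\theta,m}$ count the free paths from $\alpha-nu_v$ to $\omega$. By (B4), this vanishes unless $\alpha$ is within distance $R$ of $\omega$. By periodicity there are finitely many possible functions $a_n$. So $a_n=a_{n+k}$ for some $n,k\ge1$.

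Iterating (B3) now gives
$$\zeta(\omega+ku_v)=\zeta(\omega)$$
for all core nodes farther than a fixed distance from the ends of $J$. Since $v\neq0$, these periods extend the core values from the middle of $J$ to the whole plane.

Define the remaining free values by (B3), following the acyclic order of their states. After substituting these definitions, equation (B3) at a core node involves only nearby core nodes of the same speed, by (M3). It is a translate of an equation that holds in the middle of $J$, so it holds everywhere.

These free values can be completed to elements of the boxes, one state at a time. For a state $q$ in a component, copy the $q$-part of $\zeta$ at the appropriate translate of the site, or choose any $q$-part if it has no free node. For the other states use (B1) and induction along the acyclic order.

Run (2) from a completed row at time $-T$, and let $T\to\infty$. We obtain a solution $\zeta^*$ on $\mathbb Z$ that agrees with $\zeta$ at all free nodes farther than a fixed distance from the ends of $J$.

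*Step 2: extending the residues.* On this middle interval, $g=\zeta-\zeta^*$ takes values in the groups $G_p$ and solves the linear recurrence.

Fix the position of a strip of $2\rho$ columns modulo $p_0$. The patterns on it that extend to such linear solutions through $np_0$ further columns on the left form a decreasing sequence of group shifts. By (e), this sequence stabilizes.

So, if $J$ is long enough, the restriction of $g$ to a strip near the right end of the middle interval extends to a linear solution $g^*$ on the left half-line. By (B1) and (B2), $\zeta^*+g^*$ is the required solution. ∎

### 5.4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Compute the presentation, the list of Lemma 6, and the sofic shifts of Lemma 7. By (d), we can select one of largest entropy. This gives the entropy of a known power of the original CA as the logarithm of a spectral radius. Subdividing the edges of the corresponding graph takes the required root.

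Let $w$ be the largest width in the list. The equality $\mathcal H=\mathcal H_w$ holds for the power by Lemma 6. It then holds for the original CA, because traces of the power are obtained by sampling its traces. ∎

*Proof of Theorem 2.* The first assertion follows from Proposition 1. For the second, (A2) shows that every CA is a $\mathcal V$-CA, since every map preserves projections. The result follows from [14]. ∎

**Remark 1.** Proposition 1 and Theorem 1 also give the one-dimensional computability for monoids conjectured in [7].

**Remark 2.** For groups, the entropy is the logarithm of an integer [7, Corollary 1]. This fails for semilattices. On $\{0,1\}^2$, consider
$$F(a,b)_i=(a_{i+1},\ b_{i+1}\vee a_{i+1}\vee a_{i+2}).$$
Its image is defined by $b_i\ge a_i\vee a_{i+1}$, and $F$ acts there as the shift. The transfer matrix is $\begin{pmatrix}2&1\\1&1\end{pmatrix}$, so $\mathcal H(F)=\log\frac{3+\sqrt5}{2}$.

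## 6. Topological entropy of $D$-dimensional algebraic CAs

Throughout this section $D\ge2$.

**Theorem 3.** *Let $\mathcal V$ be a variety.*

*(1) If $\mathcal V$ has a Hobby–McKenzie term, then every $D$-dimensional $\mathcal V$-CA either is equicontinuous and has entropy $0$, or has entropy $+\infty$. One can decide from the local rule which case holds.*

*(2) If $\mathcal V$ is idempotent and has no Hobby–McKenzie term, then some two-dimensional $\mathcal V$-CA has entropy $\log2$.*

### 6.1. Removing the thresholds

Assume the hypothesis of (1). A Hobby–McKenzie term is a Taylor term, so Section 4 applies. Let $B\subseteq C_0$ consist of the vectors that are saturated at every coordinate of every large state.

**Lemma 8.** $\Phi(B)=\Phi(C_0)$.

*Proof.* Let $\tau$ be an $n$-ary Hobby–McKenzie term. Take a labelling of a very high level, and a large state $q$. We saturate all letters in $q$ without changing the value of $\Phi$. Doing this for each large state proves the lemma.

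Let $b$ be the most frequent label in $q$. Choose $|A|+n$ disjoint blocks of $\theta m$ leaves with state $q$ and label $b$, leaving at least $\theta$ other such leaves. Fill each block with a single letter. The resulting value depends only on the set $S$ consisting of $b$ and the letters used. Call this value $\psi(S)$.

Suppose that $\psi(\{b\})\ne\psi(A)$. Choose $S\ni b$ maximal with $\psi(S)\ne\psi(A)$. Then $\psi(S\cup X)\ne\psi(A)$ if and only if $X\subseteq S$.

Place the letters of $S$ in the first $|A|$ blocks, and $b$ in the others. Given $w\in A^n$, form $n$ labellings by adding $w_j$ to the $j$-th one, and apply $\tau$ to them. We may put all the $w_j$ in the same remaining block, or in $n$ different blocks. Since the value is a homomorphism and $\tau$ is idempotent, these two choices give
$$\psi(S\cup\{\tau(w)\})=\tau\big(\psi(S\cup\{w_1\}),\dots,\psi(S\cup\{w_n\})\big)=\psi\big(S\cup\{\tau_1(w_1),\dots,\tau_n(w_n)\}\big).$$
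Here $\tau_j(y)=\tau(b,\dots,y,\dots,b)$, with $y$ in position $j$. Hence $\tau(w)\in S$ if and only if every $\tau_j(w_j)$ is in $S$.

Take $a\notin S$, and let $J=\{j:\tau_j(a)\notin S\}$. This set is non-empty because $\tau(a,\dots,a)=a$. For $w\in\{a,b\}^n$, we have $\tau(w)\notin S$ exactly when $a$ occurs in a position of $J$.

In an identity separating $J$, some variable occurs on $J$ on only one side. Substituting $a$ for that variable and $b$ for the other gives a contradiction. ∎

### 6.2. Proof of Theorem 3(1)

Replace $F$ by $F^P$, and write $\mathcal L$ for $P$ steps of the recurrence (2). Large states have large predecessors, so $\mathcal L$ preserves $B^{\mathbb Z^D}$. Let $G$ be the group of balanced vectors supported on large states. It acts on $B$ by Lemma 3(i), and $\mathcal L$ also acts linearly on $G^{\mathbb Z^D}$.

Write $c\equiv c'$ if $\Phi(c+g)=\Phi(c'+g)$ for all $g\in G$, and put $\hat A=B/{\equiv}$. By Lemma 3(ii), the class of an output of $\mathcal L$ depends only on the $\Phi$-values of its inputs.

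Thus $\mathcal L$ induces a CA $\hat F$ on $\hat A$. There is a block map $\Xi$ with $\hat F=\Xi\Phi$, and with $F=\Phi\Xi$ on $\Phi(B)^{\mathbb Z^D}$. By Lemma 8, the latter set contains the image of a power of $F$. By (a) and (c), $F$ and $\hat F$ have equal entropy, and one is equicontinuous exactly when the other is.

The group $G$ acts on $\hat A$, and
$$\hat F(g\cdot x)=\mathcal L(g)\cdot\hat F(x).\tag{4}$$
Let $E$ be the induced CA on $Y=\hat A/G$. The image of a vector of $B$ in $Y$ depends only on its small states.

Consider the words of length divisible by $P$ that lead from an occupied small state to a given small state. There are fewer than $\theta$ of each length. A regular language with boundedly many words of each length is a finite disjoint union of sets $uv^*w$ [19]. Hence, after taking a further power, we can compute a finite set $V\subseteq\mathbb Z^D$, an integer $R$ and a function $\varphi$ such that, for all large $k$,
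$$E^k(y)_i=\varphi\big((y|_{i-kv+[-R,R]^D})_{v\in V}\big).\tag{5}$$

*Case 1: $\varphi$ depends on the block indexed by some $v_0\ne0$.* Choose blocks $(p_v)_{v\in V}$ and an alternative block $p'_{v_0}$ that changes the value of $\varphi$. Choose $\varepsilon>0$ so that the segments $[1,1+\varepsilon]v$, for $v\in V$, are disjoint.

Observe the positions in $[-w,w]^D$ at times in $[T,(1+\varepsilon)T]$, using only positions and times whose coordinates are multiples of $2R+1$. For large $T$, the regions read in (5) for different $v$ are disjoint. Within each region, blocks with different centres are disjoint.

Put $p_v$ in every block read for $v\ne v_0$. In the blocks read for $v_0$, choose independently between $p_{v_0}$ and $p'_{v_0}$. There are at least $cw^{D-1}T$ such blocks, with $c>0$ independent of $w$ and $T$, and the trace reveals every choice. Letting $T$ and then $w$ tend to infinity gives $\mathcal H(E)=+\infty$. Hence $\mathcal H(F)=+\infty$.

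*Case 2: there is no such $v_0$.* Then $E^k=E^{k+1}$ for large $k$. After taking a power we may assume $E^2=E$.

For each letter $b$ occurring in the image of $E$, choose a spatially periodic $y$ in that image with $y_0=b$. Let $G_b$ be the stabilizer of a representative of $b$ in $\hat A$. It is independent of the representative because $G$ is abelian.

The fibre over $y$ is $\hat F$-invariant, and $\prod_iG/G_{y_i}$ acts on it freely and transitively. By (4), $\mathcal L$ induces an endomorphism $\mathcal L_b$ of this group, with the same numbers of traces as the fibre. Grouping cells into periods of $y$ makes $\mathcal L_b$ a $D$-dimensional group CA. If some $\mathcal L_b$ is not equicontinuous, then (f) gives $\mathcal H(F)=+\infty$.

Otherwise each $\mathcal L_b$ has finitely many powers. So there is $R'$ such that, for all $b$, $k$ and $i$, the class of $(\mathcal L^kg)_i$ in $G/G_b$ depends only on $g$ within distance $R'$ of $i$.

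For $x$ in the image of $\hat F$, write $\hat F(x)=\alpha\cdot x$, choosing $\alpha_i\in G$ as a function of $x$ near $i$. By (4),
$$\hat F^k(x)=(\alpha+\mathcal L\alpha+\dots+\mathcal L^{k-1}\alpha)\cdot x.$$
The value at $i$ therefore depends on $x$ within a distance bounded independently of $k$. Thus $\hat F$ has finitely many powers, and $F$ is equicontinuous.

All these constructions are effective. The two cases are distinguished by inspecting $\varphi$, and the finitely many automata $\mathcal L_b$ are tested by (f). ∎

### 6.3. Proof of Theorem 3(2)

On the semilattice $(\{0,1,2\},\max)$, define
$$F(x)_{i,j}=\max\big(x_{i+1,j},\ \kappa(x_{i,j-1}),\ \lambda(x_{i,j})\big).$$
Here $\kappa$ maps $0,1,2$ to $0,2,2$, and $\lambda$ maps them to $0,0,2$. Both maps are monotone, so $F$ is a semilattice endomorphism. By (A3) it is a $\mathcal V$-CA.

Fill the rows below row $0$ with $0$, the rows above it with $2$, and row $0$ with an arbitrary binary sequence. On these configurations $F$ shifts row $0$. Hence $\mathcal H(F)\ge\log2$.

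Conversely, fix an ergodic $F$-invariant measure. The letter $2$ persists and spreads leftwards and upwards. In particular, each cell equals $2$ with probability $0$ or $1$.

If cell $(i,j)$ equals $1$ with positive probability, so does every cell to its right in the same row, because a $1$ can only arrive from the right. All higher rows then consist of $2$ almost surely. So at most one row contains the letter $1$, and all cells outside that row are almost surely constant.

In the exceptional row, the cells different from $2$ evolve by the binary shift. The measure therefore has entropy at most $\log2$, and (b) completes the proof. ∎

The alphabet of this example is a commutative monoid with identity $0$. The zero–infinity law thus fails for monoids, contrary to the conjecture in [7, Table 2].

## 7. Summary table

| Variety | Entropy for $D=1$ | Entropy for $D\ge2$ |
|---|---|---|
| Groups | computable [7] | $0$ or $+\infty$, decidable [7] |
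| With a Hobby–McKenzie term | computable (Theorem 2) | $0$ or $+\infty$, decidable (Theorem 3) |
| Idempotent, with a Taylor term but no Hobby–McKenzie term | computable (Theorem 2) | finite positive values occur for $D=2$ (Theorem 3) |
| Idempotent, with no Taylor term | uncomputable (Theorem 2) | finite positive values occur [17] |

## 8. Conclusions and Further Work

For idempotent varieties, each of the two properties established for groups in [7] has a single obstruction. One-dimensional computability fails exactly when the variety contains non-trivial algebras whose operations are projections. The zero–infinity law fails exactly when it contains non-trivial algebras whose operations are semilattice terms. In dimension one, the positive results follow from a bound on communication alone.

Three questions are not settled here. We do not determine whether entropy is computable for $D\ge2$ when there is a Taylor term but no Hobby–McKenzie term. We do not classify non-idempotent varieties, where monoids show that a Taylor term is unnecessary for one-dimensional computability. Finally, our algorithms come with no useful bound on their running time. It would be interesting to know when the polynomial bounds obtained for groups in [7] persist.
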